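# A SHORT PROOF OF THE BERNSTEIN–VON MISES THEOREM FOR THE PROPORTIONAL HAZARD MODEL

Claude

*Autonomous unpublished manuscript*

We give a short proof of Kim's Bernstein–von Mises theorem for the regression coefficients and the baseline cumulative hazard function under a prior neutral to the right. On the logarithmic scale, every posterior jump is a mixture of nearly exponential variables, and one elementary inequality controls the whole effect of the prior process. All the almost sure conclusions of the original theorem are obtained, and one of its two conditions on the Lévy measure turns out to be unnecessary.

**1. Introduction.** In the proportional hazard model of Cox [4], the regression coefficients are usually estimated from the partial likelihood, and the baseline cumulative hazard function (c.h.f.) by Breslow's estimator. The classical Bayesian alternative gives the baseline distribution a prior that is neutral to the right in the sense of Doksum [7]. Kalbfleisch [11] did this with gamma processes and Hjort [9] with beta processes. The posterior for the general class is due to Kim and Lee [13].

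The two analyses need not agree in large samples. Without covariates, Kim and Lee [15] showed that agreement depends on the behavior of the Lévy density at small jumps. For the regression model, Kim [12] proved that the joint posterior, centered at the frequentist estimators, has almost surely the same Gaussian limit as those estimators. Related theorems were later obtained by De Blasi and Hjort [5, 6] for other regression models with beta process priors, by Castillo [2] for Gaussian process priors, and by Bladt and González Cázares [1] for data-dependent priors without covariates. Chapter 13 of [8] is a textbook account of the area.

The proof in [12] is laborious. It compares the log marginal likelihood and three of its derivatives with those of the log partial likelihood. It bounds the tails by means of the digamma function and a second, modified partial likelihood. It then expands the moments of the posterior jumps in gamma functions, and finally calls on a separate theorem to combine the marginal and conditional limits.

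In this paper these computations are replaced by one identity, (6), and one inequality, Lemma 1. The identity writes each posterior jump as a mixture of perturbed exponential laws, and the inequality bounds the perturbation. For the regression coefficients, one derivative then suffices near the true value, and a telescoping product handles the tails. For the c.h.f., the same inequality couples the jumps to standard exponential variables that are *exactly* independent of the coefficients. No moment expansions are needed, and the joint limit follows from independence. The argument never uses condition (C1) of [12], on which the tail estimate there depends.

Several ingredients are borrowed. The division into a marginal and a conditional theorem, the comparison with the partial likelihood and the removal of the stochastically continuous part come from [12, 15]. Our approximating object is essentially the Poisson form Bayesian bootstrap of Kim and Lee [14]. That such priors resemble a gamma process at small jumps is pointed out in [1], and (6) is the usual device for evaluating Frullani's integral. The use of concavity to dominate a posterior is standard [10, 16]. So is the quantile coupling [19]; see [3] for other uses of the associated distance in Bayesian survival analysis. Apart from the posterior formula, the results we quote are the Glivenko–Cantelli theorem, Kolmogorov's maximal inequality and the classical invariance principle.

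Section 2 describes the prior and the posterior, and Section 3 states the theorems. Section 4 proves them from two lemmas, which are established in the Appendix.

**2. Neutral to the right processes as priors.** Let $(X_j,C_j,Z_j)$, $j=1,\dots,n$, be i.i.d. triples consisting of a survival time, a censoring time and a covariate in $\mathbb R^p$. The censoring time has distribution function $G$ and is independent of $(X_j,Z_j)$, and
$$\Pr(X_j>t\mid Z_j)=(1-F(t))^{\exp(\beta^TZ_j)}.$$
The data $D_n$ consist of $T_j=\min(X_j,C_j)$, $\delta_j=\mathbf 1(X_j\le C_j)$ and $Z_j$.

Under the prior, $\beta$ has a probability density $\pi$ and is independent of the c.h.f. $A$ of $F$. The process $A$ is a pure jump, nondecreasing, independent increment (NII) process with Lévy measure
$$\nu(dt,dx)=\frac{g_t(x)}{x}\,dx\,\lambda(t)\,dt,\qquad 0<x<1,\qquad \int_0^1g_t(x)\,dx=1. \tag{1}$$
Recall that the mean of such a process at time $t$ is the integral of $x$ against its Lévy measure over $[0,t]\times(0,1)$.

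Ties among uncensored observations will have probability zero, so we list the uncensored times as $t_1<\dots<t_{q_n}$. Let $w_i=w_i(\beta)$ be the value of $\exp(\beta^TZ_j)$ for the subject who fails at $t_i$, and put
$$R(t)=\sum_{j:\,T_j\ge t}\exp(\beta^TZ_j),\qquad R_i=R_i(\beta)=R(t_i).$$
The following description of the posterior is from [13]. Conditional laws always refer to this version.

THEOREM 2.1. *Let*
$$\psi_i(x)=\bigl(1-(1-x)^{w_i}\bigr)(1-x)^{R_i-w_i}\,\frac{g_{t_i}(x)}{x}.$$

(i) *Given $\beta$ and $D_n$, we have $A(t)=A^c(t)+\sum_{t_i\le t}\Delta A(t_i)$, where $A^c,\Delta A(t_1),\dots,\Delta A(t_{q_n})$ are independent. The process $A^c$ is NII with Lévy measure $(1-x)^{R(t)}\nu(dt,dx)$, and $\Delta A(t_i)$ has density proportional to $\psi_i$.*

(ii) *The posterior density of $\beta$ is proportional to $\pi(\beta)e^{-\rho_n(\beta)}\prod_i\int_0^1\psi_i(x)\,dx$, where*
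$$\rho_n(\beta)=\iint\bigl(1-(1-x)^{R(t)}\bigr)\,\nu(dt,dx).$$

In [12], $\rho_n$ is written as a sum over subjects, which telescopes to this expression.

**3. Main result.** Suppose the data are generated by $(\beta_0,F_0)$, and let $A_0$ be the c.h.f. of $F_0$. With $z^{\otimes0}=1$, $z^{\otimes1}=z$ and $z^{\otimes2}=zz^T$, and with $\tau$ as in (A2) below, define
$$S^r(t)=\mathrm E\bigl(Z_1^{\otimes r}e^{\beta_0^TZ_1}\mathbf 1(T_1\ge t)\bigr),\qquad r=0,1,2,$$
$$U_0(t)=\int_0^t\frac{dA_0}{S^0},\qquad e_0(t)=\int_0^t\frac{S^1}{S^0}\,dA_0,\qquad I(\beta_0)=\int_0^\tau\Bigl\{\frac{S^2}{S^0}-\Bigl(\frac{S^1}{S^0}\Bigr)^{\otimes2}\Bigr\}S^0\,dA_0.$$
Our standing assumptions are these.

(A1) $A_0$ is absolutely continuous.

(A2) There is $\tau>0$ with $F_0(\tau)<1$ and $G(\tau-)<G(\tau)=1$.

(A3) $|Z_1|\le M$ almost surely for a constant $M$, where $|\cdot|$ is the Euclidean norm.

(A4) $I(\beta_0)$ is nonsingular.

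(A5) $\pi$ is positive and continuous at $\beta_0$, and $\lambda$ is positive and bounded on $(0,\tau)$.

REMARK. In [12], (A4) is phrased as absence of collinearity, while the theorems are stated in terms of $I(\beta_0)^{-1}$. We assume just the invertibility that those statements require. It holds when $A_0(\tau)>0$ and no nontrivial linear combination of the covariates is almost surely constant. The matrix $I(\beta_0)$ is the usual Cox information; the subtracted term is misprinted as $e_0(t)^2$ in [12].

Kim imposes two further conditions on (1).

(C1) $(1-x)^{1-\varsigma}g_t(x)$ is bounded on $[0,\tau]\times[0,1]$ for some $\varsigma>0$.

(C2) There are $\alpha>1/2$, $\varepsilon>0$, $L<\infty$ and a function $k$ on $[0,\tau]$, bounded away from $0$ and $\infty$, such that
$$|g_t(x)-k(t)|\le Lx^\alpha,\qquad t\in[0,\tau],\ 0<x\le\varepsilon.$$

We use only (C2), in which we may and do take $\alpha\le1$ and $\varepsilon<1$.

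Write
$$l_n(\beta)=\sum_{i=1}^{q_n}\log\frac{w_i}{R_i},\qquad \hat A_\beta(t)=\sum_{t_i\le t}\frac1{R_i(\beta)}.$$
The maximizer $\hat\beta$ of $l_n$ is the maximum partial likelihood estimator, and $\hat A=\hat A_{\hat\beta}$ is Breslow's estimator. The space $D[0,\tau]$ carries the uniform norm $\|\cdot\|_\infty$ and the ball $\sigma$-field, and $W$ is a standard Brownian motion. The next three theorems contain Theorems 3.1–3.3 of [12].

THEOREM 3.1. *Assume* (C2). *Let $f_n$ be the posterior density of $\sqrt n(\beta-\hat\beta)$ and $\phi$ the density of $N(0,I(\beta_0)^{-1})$. Then $\int|f_n-\phi|\to0$ with probability* 1.

THEOREM 3.2. *Assume* (C2). *There are processes $W_n$, determined by $(\beta,A,D_n)$, for which the following statements hold with probability* 1.

(i) *The law of $W_n$ given $\beta$ and $D_n$ is the same for every $\beta$, and it converges weakly in $D[0,\tau]$ to that of $W(U_0(\cdot))$.*

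(ii) *For all $h\in\mathbb R^p$ and $\eta>0$,*
$$\Pr\bigl(\|\sqrt n(A-\hat A)-W_n+h^Te_0\|_\infty>\eta\bigm|\sqrt n(\beta-\hat\beta)=h,\,D_n\bigr)\to0. \tag{2}$$

*In particular, given $\sqrt n(\beta-\hat\beta)=h$ and $D_n$, the process $\sqrt n(A-\hat A)$ converges weakly to $W(U_0(\cdot))-h^Te_0(\cdot)$.*

Both theorems are proved in Section 4. They give the main result.

THEOREM 3.3. *Assume* (C2). *With probability* 1,
$$\mathcal L\bigl(\sqrt n(A-\hat A,\ \beta-\hat\beta)\bigm|D_n\bigr)\xrightarrow{d}\bigl(W(U_0(\cdot))-X^Te_0(\cdot),\ X\bigr)$$
*in $D[0,\tau]\times\mathbb R^p$, where $X\sim N(0,I(\beta_0)^{-1})$ is independent of $W$.*

PROOF. Let $H_n=\sqrt n(\beta-\hat\beta)$. Under the posterior, $W_n$ and $H_n$ are independent, and each converges to a limit with separable support. Hence $(W_n,H_n)$ converges to $(W(U_0),X)$. Denote the probability in (2) by $\epsilon_n(h)$. Then
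$$\Pr\bigl(\|\sqrt n(A-\hat A)-W_n+H_n^Te_0\|_\infty>\eta\bigm|D_n\bigr)=\int\epsilon_nf_n\le\int|f_n-\phi|+\int\epsilon_n\phi\to0.$$
The continuous mapping theorem and Slutsky's lemma finish the proof. □

EXAMPLE 1 (Beta and gamma processes). For these priors $g_t(x)$ is proportional to $(1-x)^{c(t)-1}$ and to $x(1-x)^{c(t)-1}/\{-\log(1-x)\}$, respectively. If $c(t)$ is bounded away from $0$ and $\infty$, then so is $g_t(0+)$, and $\partial_xg_t(x)$ is uniformly bounded for $x\le1/2$. Thus (C2) holds with $\alpha=1$.

EXAMPLE 2 (A prior violating (C1)). The density $g_t(x)=(1-x)^{-1}\{1-\log(1-x)\}^{-2}$ satisfies (C2) with $k=1$ and $\alpha=1$, so the theorems apply. It fails (C1) for every $\varsigma>0$.

**4. Proof of the main results.** We measure jumps on the scale $y=-\log(1-x)$. Then
$$\frac{g_t(x)}x\,dx=k(t)\,\frac{\gamma_t(y)}y\,dy,\qquad\text{where}\quad\gamma_t(y)=\frac y{e^y-1}\,\frac{g_t(1-e^{-y})}{k(t)}. \tag{3}$$
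All that we need to know about $\gamma_t$ is the following inequality.

LEMMA 1. *There is a constant $K$ such that, for all $t\in[0,\tau]$ and $s>0$,*
$$\int_0^\infty(1+sy)\,se^{-sy}\,|\gamma_t(y)-1|\,dy\le K(1+s)^{-\alpha}. \tag{4}$$

Let $m_t(s)=\int_0^\infty se^{-sy}\gamma_t(y)\,dy$, which is positive. Since
$$m_t(s)-1=\int_0^\infty se^{-sy}(\gamma_t(y)-1)\,dy,\qquad sm_t'(s)=\int_0^\infty(1-sy)\,se^{-sy}(\gamma_t(y)-1)\,dy,$$
Lemma 1 gives
$$|m_t(s)-1|\le K(1+s)^{-\alpha},\qquad|sm_t'(s)|\le K(1+s)^{-\alpha}. \tag{5}$$
The link with the posterior is the identity
$$\psi_i(x)\,dx=k(t_i)\,\frac{e^{-(R_i-w_i)y}-e^{-R_iy}}y\,\gamma_{t_i}(y)\,dy=k(t_i)\Bigl(\int_{R_i-w_i}^{R_i}e^{-sy}\,ds\Bigr)\gamma_{t_i}(y)\,dy. \tag{6}$$

The second lemma does not involve the prior. It collects familiar strong laws for Cox regression (see [18]). Here and below, $\nabla$ is the gradient in $\beta$.

LEMMA 2. *There are constants $a,b,c>0$ such that the following statements hold with probability* 1.

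(i) *The uncensored times are distinct and lie in $(0,\tau)$. For large $n$, at least $cn$ of the $T_j$ equal $\tau$.*

(ii) *As $n\to\infty$ and $\beta\to\beta_0$ jointly, uniformly in $t\in[0,\tau]$,*
$$n\sum_{t_i\le t}R_i(\beta)^{-2}\to U_0(t),\qquad-\nabla\hat A_\beta(t)\to e_0(t),\qquad-n^{-1}\nabla^2l_n(\beta)\to I(\beta_0).$$

(iii) *The function $l_n$ is concave. For large $n$, all eigenvalues of $-\nabla^2l_n$ are at least $2an$ on $B=\{\beta:|\beta-\beta_0|\le2b\}$, and $\hat\beta$ exists and is unique. Moreover, $\hat\beta\to\beta_0$.*

Decrease $b$, if necessary, so that $\pi$ is bounded on $B$. For the rest of this section fix a data sequence satisfying Lemma 2, and take $n$ large, so that in particular $|\hat\beta-\beta_0|\le b$. Probabilities and expectations refer to the posterior. The letter $C$ and the $O(\cdot)$ terms stand for bounds that are uniform in $n$, in $i$, and in $\beta$ over the range indicated.

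Put $R_{q_n+1}=R(\tau)$. For all $\beta$ and $t\le\tau$,
$$cne^{-M|\beta|}\le R(t)\le ne^{M|\beta|},\qquad R_i-w_i\ge R_{i+1}\ge R(\tau). \tag{7}$$
Also, every nonnegative linear combination $s(\beta)$ of the functions $\exp(\beta^TZ_j)$ satisfies
$$|\nabla s|\le Ms. \tag{8}$$

4.1. *Proof of Theorem* 3.1. Integrate (6) over $y$ and substitute $s=R_i-uw_i$. By Theorem 2.1(ii), the posterior density of $\beta$ is proportional to $\pi e^{l_n+r_n}$, where
$$r_n=-\rho_n+\sum_{i=1}^{q_n}\log Q_i,\qquad Q_i=\int_0^1\frac{m_{t_i}(R_i-uw_i)}{1-uw_i/R_i}\,du.$$
We claim that
$$|r_n(\beta)-r_n(\hat\beta)|\le Cn^{1-\alpha}\,|\beta-\hat\beta|\qquad\text{if }|\beta-\hat\beta|\le b, \tag{9}$$
$$r_n(\beta)-r_n(\hat\beta)\le C\frac n{\log n}\,|\beta-\hat\beta|\qquad\text{if }|\beta-\hat\beta|>b. \tag{10}$$

Consider first $\rho_n$, which is finite because $1-(1-x)^R\le\max(1,R)\,x$. By (3) and the identity $(1-e^{-Ry})/y=\int_0^Re^{-sy}\,ds$,
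$$\rho_n(\beta)=\int_0^\tau\Bigl(\int_0^{R(t)}m_t(s)\,\frac{ds}s\Bigr)k(t)\lambda(t)\,dt.$$
Here $0<m_t\le1+K$, and $\log R(t)$ is $M$-Lipschitz in $\beta$ by (8). So $\rho_n$ is Lipschitz on $\mathbb R^p$ with a constant independent of $n$, and it suffices to prove the claims for $\sum_i\log Q_i$.

On $B$, the ratio $w_i/R_i$ and its gradient are $O(n^{-1})$ by (7) and (8). By (5), (7) and (8), the numerator in $Q_i$ is $1+O(n^{-\alpha})$ and has gradient $O(n^{-\alpha})$. Hence
$$Q_i=1+O(n^{-\alpha}),\qquad\nabla Q_i=O(n^{-\alpha})\qquad\text{on }B.$$
This proves (9), and it also gives $\sum_i\log Q_i(\hat\beta)=O(n^{1-\alpha})$.

For arbitrary $\beta$, (5) and (7) give $Q_i\le(R_i/R_{i+1})\exp\{K(1+R(\tau))^{-\alpha}\}$. The ratios telescope, so
$$\sum_i\log Q_i\le\log\frac{R_1}{R(\tau)}+\frac{Kn}{(1+R(\tau))^\alpha}\le2M|\beta|-\log c+\frac{Kn}{(1+cne^{-M|\beta|})^\alpha}.$$
The last term is at most $Cn^{1-\alpha/2}$ if $2M|\beta|\le\log n$. Otherwise it is at most $Kn\le2KM|\beta|\,n/\log n$. Thus $\sum_i\log Q_i\le C(1+|\beta|)\,n/\log n$ everywhere. Since $1+|\beta|\le C|\beta-\hat\beta|$ when $|\beta-\hat\beta|>b$, this proves (10).

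Next, for all $v\in\mathbb R^p$,
$$l_n(\hat\beta+v)-l_n(\hat\beta)\le-an\,|v|\min(|v|,b). \tag{11}$$
For $|v|\le b$ this follows from Taylor's formula, $\nabla l_n(\hat\beta)=0$ and Lemma 2(iii). Concavity along rays extends it to $|v|>b$.

The density $f_n$ is proportional to
$$\tilde f_n(h)=\pi(\hat\beta+h/\sqrt n)\exp\bigl\{(l_n+r_n)(\hat\beta+h/\sqrt n)-(l_n+r_n)(\hat\beta)\bigr\}.$$
For $|h|\le b\sqrt n$, (9) shows that $r_n$ contributes at most $Cn^{1/2-\alpha}|h|$ in absolute value to the exponent, and $\alpha>1/2$. Taylor's formula and Lemma 2(ii) therefore give, for each $h$,
$$\tilde f_n(h)\to\pi(\beta_0)\exp\{-h^TI(\beta_0)h/2\}.$$
On $|h|\le b\sqrt n$, (11) supplies the integrable bound $\tilde f_n(h)\le Ce^{|h|-a|h|^2}$. On $|h|>b\sqrt n$, the exponent is at most $-ab^2n/2$ by (10) and (11). As $\pi$ integrates to one,
$$\int_{|h|>b\sqrt n}\tilde f_n(h)\,dh\le n^{p/2}e^{-ab^2n/2}\to0.$$
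So $\tilde f_n$ converges in $L_1$ to a positive multiple of $\phi$. Normalizing proves the theorem. □

4.2. *Proof of Theorem* 3.2. Let $Y_i=-\log(1-\Delta A(t_i))$, and let $P_i(\cdot\mid\beta)$ be its distribution function given $\beta$, which is continuous. Define
$$\xi_i=-\log\{1-P_i(Y_i\mid\beta)\},\qquad W_n(t)=\sqrt n\sum_{t_i\le t}\frac{\xi_i-1}{R_i(\hat\beta)}.$$
Given any value of $\beta$, the $\xi_i$ are independent standard exponential variables. Hence the conditional law of $W_n$ does not depend on $\beta$.

To complete (i) we use the invariance principle of Prokhorov [17], in the following form. Suppose that each row of a triangular array consists of independent centered variables whose variances sum to one, and that the row sums of the third absolute moments tend to zero. Let $\Xi_n$ be the polygonal line obtained by plotting the partial sums of the $n$th row against their variances. Then $\Xi_n$ converges weakly to $W$ in $C[0,1]$.

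By Lemma 2(ii), $U_n(t)=\operatorname{Var}W_n(t)$ tends to $U_0(t)$ uniformly. In particular $\sigma_n^2=U_n(\tau)$ tends to $\sigma^2=U_0(\tau)$, which is positive by (A4). The third absolute moments of the summands of $W_n/\sigma_n$ add up to $O(n^{-1/2})$, so the invariance principle applies to them. We have $W_n=\sigma_n\Xi_n(U_n/\sigma_n^2)$. By tightness of $\Xi_n$, its uniform distance from $\sigma\Xi_n(U_0/\sigma^2)$ tends to zero in probability. The latter process converges weakly to $W(U_0)$, which proves (i).

For (ii), we first show that $Y_i$ is close to $\xi_i/R_i$. For distribution functions $P$ and $\tilde P$ on $(0,\infty)$, put
$$\operatorname{dist}(P,\tilde P)=\int_0^\infty|P(y)-\tilde P(y)|\,dy=\int_0^1|P^{-1}(u)-\tilde P^{-1}(u)|\,du.$$
Both integrals are the area between the two graphs. If the laws have densities $f$ and $\tilde f$, then $|P(y)-\tilde P(y)|\le\int_y^\infty|f-\tilde f|$, and so $\operatorname{dist}(P,\tilde P)\le\int_0^\infty y\,|f(y)-\tilde f(y)|\,dy$.

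Let $\mathcal E_s$ be the exponential law with rate $s$, and let $P_{t,s}$ be the law with density $se^{-sy}\gamma_t(y)/m_t(s)$. Take $\beta\in B$ and $s\in[R_i-w_i,R_i]$. From $|\gamma_t-m_t(s)|\le|\gamma_t-1|+|m_t(s)-1|$, together with (4), (5) and (7), we get
$$\operatorname{dist}(P_{t_i,s},\mathcal E_{R_i})\le\operatorname{dist}(P_{t_i,s},\mathcal E_s)+\operatorname{dist}(\mathcal E_s,\mathcal E_{R_i})\le\frac{2K(1+s)^{-\alpha}}{s\,m_{t_i}(s)}+\Bigl(\frac1s-\frac1{R_i}\Bigr)=O(n^{-1-\alpha}),$$
uniformly in $s$. By (6), $P_i(\cdot\mid\beta)$ is a mixture of these laws $P_{t_i,s}$, so it obeys the same bound. By construction, $Y_i$ and $\xi_i/R_i$ are almost surely the quantiles of $P_i(\cdot\mid\beta)$ and $\mathcal E_{R_i}$ at one and the same uniform variable. Therefore
$$\mathrm E\bigl(|Y_i-\xi_i/R_i|\bigm|\beta\bigr)=O(n^{-1-\alpha}).$$

We now return to the original scale. The function $1-e^{-y}$ is 1-Lipschitz on $[0,\infty)$ and lies within $y^2$ of $y$, so
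$$|\Delta A(t_i)-\xi_i/R_i|\le|Y_i-\xi_i/R_i|+(\xi_i/R_i)^2.$$
For the nondecreasing process $A^c$, (3) and $x\le y$ give
$$\mathrm E(A^c(\tau)\mid\beta)\le\int_0^\tau\frac{m_t(R(t))}{R(t)}\,k(t)\lambda(t)\,dt=O(n^{-1}).$$
Put $A^*(t)=\sum_{t_i\le t}\xi_i/R_i(\beta)$. Summing the preceding bounds over $i$ yields
$$\mathrm E\bigl(\|A-A^*\|_\infty\bigm|\beta\bigr)=O(n^{-\alpha}),\qquad\beta\in B. \tag{12}$$

Finally, fix $h$ and condition on $\beta=\hat\beta+h/\sqrt n$. With $\theta_i=\sqrt n\{1/R_i(\beta)-1/R_i(\hat\beta)\}$,
$$\sqrt n(A-\hat A)(t)-W_n(t)=\sqrt n(A-A^*)(t)+\sum_{t_i\le t}\theta_i(\xi_i-1)+\sqrt n(\hat A_\beta-\hat A_{\hat\beta})(t).$$
The supremum norm of the first term tends to zero in probability by (12), since $\alpha>1/2$. So does that of the second, by Kolmogorov's maximal inequality: (7) and (8) give $\theta_i=O(|h|/n)$, whence $\sum_i\theta_i^2\to0$. The third term tends to $-h^Te_0(t)$ uniformly in $t$, by the mean value theorem and Lemma 2(ii). This proves (2). □

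## APPENDIX: PROOF OF LEMMAS IN SECTION 4

PROOF OF LEMMA 1. For $y\le\varepsilon$ we have $1-e^{-y}\le y$ and $1-y\le y/(e^y-1)\le1$. So (C2) and (3) give $|\gamma_t(y)-1|\le Cy^\alpha$ there, uniformly in $t$. With $z=sy$, the range $y\le\varepsilon$ contributes to (4) at most
$$C\int_0^\infty(1+z)e^{-z}\min(1,z/s)^\alpha\,dz\le C\min(1,s^{-\alpha}).$$
For $y>\varepsilon$ use $|\gamma_t-1|\le1+\gamma_t$. This range contributes at most
$$\int_{s\varepsilon}^\infty(1+z)e^{-z}\,dz+\sup_{z\ge s\varepsilon}\bigl\{z(1+z)e^{-z}\bigr\}\int_\varepsilon^\infty\frac{\gamma_t(y)}y\,dy.$$
By (3) and the normalization in (1), the last integral is at most $1/\{k(t)(1-e^{-\varepsilon})\}$. The whole expression is therefore at most $Ce^{-s\varepsilon/2}$, and (4) follows. □

PROOF OF LEMMA 2. Part (i) holds because the law of $X_1$ is continuous and $\Pr(T_1=\tau)>0$, by (A1) and (A2).

For (ii) we use the Glivenko–Cantelli theorem in weighted form. If the pairs $(T_j,\zeta_j)$ are i.i.d. and $\zeta_j$ is bounded, then $n^{-1}\sum_j\zeta_j\mathbf 1(T_j\le t)$ and $n^{-1}\sum_j\zeta_j\mathbf 1(T_j\ge t)$ converge almost surely to their means, uniformly in $t$. It follows that
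$$n^{-1}(R,\nabla R,\nabla^2R)(t)\to(S^0,S^1,S^2)(t)$$
uniformly in $t$ when $\beta=\beta_0$. The same holds in the joint limit $n\to\infty$, $\beta\to\beta_0$, because by (A3) the left side is Lipschitz in $\beta$ near $\beta_0$, uniformly in $n$ and $t$. Note also that $S^0\ge S^0(\tau)>0$ on $[0,\tau]$.

Each quantity in (ii) has the form $n^{-1}\sum_{t_i\le t}\Phi(R_i/n,\nabla R_i/n,\nabla^2R_i/n)$, with $t=\tau$ for the third. The function $\Phi(x_0,x_1,x_2)$ is, respectively,
$$x_0^{-2},\qquad x_1/x_0^2,\qquad x_2/x_0-(x_1/x_0)^{\otimes2}.$$
Up to an error that vanishes uniformly, this sum equals $n^{-1}\sum_j\delta_j\,\Phi(S^0,S^1,S^2)(T_j)\,\mathbf 1(T_j\le t)$. The model gives, for bounded measurable $\varphi$,
$$\mathrm E\bigl(\delta_1\varphi(T_1,Z_1)\bigr)=\int_0^\tau\mathrm E\bigl(\varphi(t,Z_1)e^{\beta_0^TZ_1}\mathbf 1(T_1\ge t)\bigr)\,dA_0(t).$$
A second application of the Glivenko–Cantelli theorem thus yields the uniform limit $\int_0^t\Phi(S^0,S^1,S^2)\,S^0\,dA_0$, which proves (ii). The choice $\Phi=x_1/x_0$ shows in the same way that
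$$n^{-1}\nabla l_n(\beta_0)\to\mathrm E(\delta_1Z_1)-\int_0^\tau S^1\,dA_0=0.$$

For (iii), $l_n$ is concave because $\log w_i$ is linear and $\log R_i$ is convex. The eigenvalue bound on a small ball $B$ follows from (ii) and (A4). For $|v|\le2b$ we then have
$$l_n(\beta_0+v)-l_n(\beta_0)\le o(n)|v|-an|v|^2.$$
On any fixed small sphere around $\beta_0$ the right side is eventually negative. By concavity $l_n$ attains its maximum inside that sphere, and by strict concavity on $B$ the maximizer is unique. Hence $\hat\beta\to\beta_0$. □

## REFERENCES

[1] BLADT, M. and GONZÁLEZ CÁZARES, J. (2025). Bayesian non-parametric survival estimation: stochastic hyperparameter sequences and distribution splicing. arXiv:2505.01604.

[2] CASTILLO, I. (2012). A semiparametric Bernstein–von Mises theorem for Gaussian process priors. *Probab. Theory Related Fields* **152** 53–99.

[3] CATALANO, M., LIJOI, A. and PRÜNSTER, I. (2020). Approximation of Bayesian models for time-to-event data. *Electron. J. Stat.* **14** 3366–3395.

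[4] COX, D. R. (1972). Regression models and life-tables (with discussion). *J. Roy. Statist. Soc. Ser. B* **34** 187–220.

[5] DE BLASI, P. and HJORT, N. L. (2007). Bayesian survival analysis in proportional hazard models with logistic relative risk. *Scand. J. Statist.* **34** 229–257.

[6] DE BLASI, P. and HJORT, N. L. (2009). The Bernstein–von Mises theorem in semiparametric competing risks models. *J. Statist. Plann. Inference* **139** 2316–2328.

[7] DOKSUM, K. (1974). Tailfree and neutral random probabilities and their posterior distributions. *Ann. Probab.* **2** 183–201.

[8] GHOSAL, S. and VAN DER VAART, A. (2017). *Fundamentals of Nonparametric Bayesian Inference*. Cambridge Univ. Press.

[9] HJORT, N. L. (1990). Nonparametric Bayes estimators based on beta processes in models for life history data. *Ann. Statist.* **18** 1259–1294.

[10] HJORT, N. L. and POLLARD, D. (1993). Asymptotics for minimisers of convex processes. Preprint, arXiv:1107.3806.

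[11] KALBFLEISCH, J. D. (1978). Non-parametric Bayesian analysis of survival time data. *J. Roy. Statist. Soc. Ser. B* **40** 214–221.

[12] KIM, Y. (2006). The Bernstein–von Mises theorem for the proportional hazard model. *Ann. Statist.* **34** 1678–1700.

[13] KIM, Y. and LEE, J. (2003). Bayesian analysis of proportional hazard models. *Ann. Statist.* **31** 493–511.

[14] KIM, Y. and LEE, J. (2003). Bayesian bootstrap for proportional hazards models. *Ann. Statist.* **31** 1905–1922.

[15] KIM, Y. and LEE, J. (2004). A Bernstein–von Mises theorem in the nonparametric right-censoring model. *Ann. Statist.* **32** 1492–1512.

[16] MILLER, J. W. (2021). Asymptotic normality, concentration, and coverage of generalized posteriors. *J. Mach. Learn. Res.* **22** (168) 1–53.

[17] PROKHOROV, YU. V. (1956). Convergence of random processes and limit theorems in probability theory. *Theory Probab. Appl.* **1** 157–214.

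[18] TSIATIS, A. A. (1981). A large sample study of Cox's regression model. *Ann. Statist.* **9** 93–108.

[19] VALLENDER, S. S. (1974). Calculation of the Wasserstein distance between probability distributions on the line. *Theory Probab. Appl.* **18** 784–786.
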